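\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}

\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\sumstar}{\sideset{}{^{\ast}}\sum}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bP}{\mathbf{P}}

\begin{document}

\title{Kloosterman sums in arbitrary residue classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen the bound of Blomer and Mili\'cevi\'c for sums of Kloosterman sums of modulus $c\asymp X$ against a periodic weight, and we remove its coprimality condition. In a primitive class modulo $Q\geq X^{1/4}$ we obtain unconditionally the estimate that their theorem gives under the Ramanujan conjecture. In imprimitive classes we find additional cancellation, which improves a theorem of Steiner even under that conjecture. On average over $Q$ values of one argument, we prove square-root cancellation in mean square over the classes modulo any $Q\geq X^{2/5}$.
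\end{abstract}

\maketitle

\section{Introduction}

The Kloosterman sums $S(m,n,c)$ oscillate with the modulus $c$. Since the work of Kuznetsov \cite{Ku} and Deshouillers--Iwaniec \cite{DI}, this oscillation has been measured by spectral theory. We ask how much of it can be detected when $c$ is confined to a residue class to a large modulus, or is weighted by a function of large period.

Let $m,n,q,r$ be positive integers and $X\geq1$. Let $f:(\mathbb Z/q\mathbb Z)^{\ast}\to\mathbb C$ be arbitrary, and let $f_\infty:(0,\infty)\to\mathbb C$ be smooth with compact support. We study
\begin{equation}\label{defS}
\cS=\sum_{(c,q)=1}\frac{S(m,n,rc)}{(rc)^{1/2}}f(c)f_\infty\Big(\frac{rc}{X}\Big).
\end{equation}
We do not assume $(q,r)=1$. A sum against any weight of period $Q$ therefore splits into $\tau(Q)$ sums \eqref{defS} with $qr=Q$. For characters $\chi$ modulo $q$ put
\[
\widehat f(\chi)=\frac1{\phi(q)^{1/2}}\sumstar_{c\,(q)}\bar\chi(c)f(c).
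\]
Norms are taken with respect to counting measure, so that $\|\widehat f\|_2=\|f\|_2$. Let $\theta\leq7/64$ be an exponent towards the Ramanujan conjecture for $\mathrm{GL}_2$ over $\mathbb Q$ that is admissible at all places; $\theta=7/64$ is allowed by \cite{KS}. We write $A\lle B$ if $A\ll_\varepsilon P^\varepsilon B$ for every $\varepsilon>0$, where $P$ is the product of the parameters in the statement. For \eqref{defS} one may take $P=qrX$. Implied constants may depend on $f_\infty$.

Blomer and Mili\'cevi\'c \cite[Theorem 1]{BM} proved that
\begin{equation}\label{BM}
\cS\ll X^{1/2+2\theta}\|\widehat f\|_1(mnq)^\varepsilon\qquad(r=1,\ mn\leq X^2).
\end{equation}
Other ways of encoding the weight, which allow $r$ coprime to $q$, were given by Drappeau \cite{Dr} and K\i ral--Young \cite{KY}. Steiner \cite{St} was the first to treat all classes $a$ modulo $Q$. With $r=(a,Q)$ and $q=Q/r$, he showed for fixed $m,n$ that
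\begin{equation}\label{Steiner}
\sum_{\substack{c\leq X\\ c\equiv a\,(Q)}}\frac{S(m,n,c)}{c}\lle\frac{(q,r)^{1/3}}{r^{1/3}}X^{1/6}+q^{1/2}(q,r)^{1/2}\Big(1+\frac X{Q^2}\Big)^{2\theta}.
\end{equation}

The following theorem is our main result.

\begin{theorem}\label{main}
Let $m,n,q,r$ be positive integers with $mn\leq X^2$, and put
\[
g=\Big(q,\frac r{(m,n,r)}\Big),\qquad V=\frac{q[q,r]}{(mn,r)},\qquad L=\Big(1+\frac{\sqrt{mn}}V\Big)^{1/2}.
\]
Then, for every $f$,
\begin{align}
\cS&\lle X^{1/2}\,\|\widehat f\|_1\Big(\sqrt{mn}+\frac Xq\Big)^{2\theta},\label{b1}\\
\cS&\lle X^{1/2}\Big(\frac qg\Big)^{1/2}\|\widehat f\|_2\,L\Big(1+\frac XV\Big)^{2\theta},\label{b2}\\
\cS&\lle X^{1/2}\,q\,\|\widehat f\|_\infty\,L\Big(1+\frac X{V^2}\Big)^{2\theta}.\label{b3}
\end{align}
\end{theorem}

Up to a factor $X^\varepsilon$, the bound \eqref{b1} contains \eqref{BM}, and it holds for every $r$. For $r=1$ we have $V=q^2$. If $|\widehat f|$ is roughly constant, then \eqref{b3} is \eqref{BM} with $\theta=0$ as soon as $X\leq q^4$ and $mn\leq q^4$. The saving $g^{1/2}$ in \eqref{b2} is unrelated to $\theta$. When $g=q$, it replaces the $\ell^1$-norm of $\widehat f$ by the $\ell^2$-norm.

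\begin{cor}\label{classes}
Let $Q$ be a positive integer and $mn\leq X^2$.

{\rm(a)} If $(a,Q)=1$ and $mn\leq Q^4$, then
\[
\sum_{c\equiv a\,(Q)}\frac{S(m,n,c)}{c^{1/2}}f_\infty\Big(\frac cX\Big)\lle X^{1/2}Q^{1/2}\Big(1+\frac X{Q^4}\Big)^{2\theta}.
\]

{\rm(b)} For fixed $m,n$ and arbitrary $a$, the same sum is
\[
\lle X^{1/2}\Big(\frac Q{(a^2,Q)}\Big)^{1/2}\Big(1+\frac{X(a^2,Q)}{Q^2}\Big)^{2\theta}.
\]

{\rm(c)} For fixed $m,n$ and any $F:\mathbb Z/Q\mathbb Z\to\mathbb C$ with $|F|\leq1$,
\[
\sum_c\frac{S(m,n,c)}{c^{1/2}}F(c)f_\infty\Big(\frac cX\Big)\lle X^{1/2}Q\Big(1+\frac X{Q^2}\Big)^{2\theta}.
\]
\end{cor}

Indeed, (a) and (b) are \eqref{b3} and \eqref{b2} for the characteristic function of one class. Here $r=(a,Q)$ and $q=Q/r$, so that $r(q,r)=(a^2,Q)$. Part (c) follows by summing \eqref{b2} over $qr=Q$.

For fixed $m,n$, part (a) beats Weil's bound when $Q\leq X^{1/3-\varepsilon}$. The corresponding exponents for \eqref{BM} and \eqref{Steiner} are $3/16$ and $9/34$. Part (c) gives a power saving against every bounded function of period $Q\leq X^{1/2-\varepsilon}$, whereas \eqref{BM} reaches $X^{9/32-\varepsilon}$ for functions supported on the units. Part (b) shows that, apart from exceptional eigenvalues, every class with $Q\mid a^2$ satisfies the bound $X^{1/2}$ known for the zero class. With a sharp cutoff we improve both terms of \eqref{Steiner}.

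\begin{cor}\label{sharp}
Fix $m,n\geq1$. For any class $a$ modulo $Q$, with $r=(a,Q)$ and $q=Q/r$,
\[
\sum_{\substack{c\leq X\\ c\equiv a\,(Q)}}\frac{S(m,n,c)}{c}\lle\frac{X^{1/6}}{(q,r)^{1/3}r^{1/3}}+q^{1/2}\Big(1+\frac X{q^2[q,r]^2}\Big)^{2\theta}.
\]
In particular, Kuznetsov's bound $X^{1/6+\varepsilon}$ holds in every primitive class to every modulus $Q\geq X^{5/36}$.
\end{cor}

The estimate one would most like to have in place of \eqref{BM} is
\begin{equation}\label{dream}
\cS\lle X^{1/2}\|f\|_2\qquad(r=1).
\end{equation}
By duality it expresses square-root cancellation in mean square over the classes modulo $q$. We do not prove \eqref{dream}, even under the Ramanujan conjecture: for $r=1$ and $\theta=0$, Theorem~\ref{main} gives nothing beyond \eqref{BM}. To pass $Q=X^{1/3}$ in a primitive class is the non-archimedean analogue of lowering Kuznetsov's exponent $1/6$, which is an open problem (see \cite{So}). We can, however, prove \eqref{dream} on average over $n$.

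\begin{theorem}\label{mean}
For every positive integer $Q$ and $1\leq M\leq X^2$,
\[
\sum_{n\leq M}\sum_{a\,(Q)}\Big|\sum_{c\equiv a\,(Q)}\frac{S(1,n,c)}{c^{1/2}}f_\infty\Big(\frac cX\Big)\Big|^2\lle X(M+Q)\Big(1+\frac{X^2}{(M+Q)Q^4}\Big)^{2\theta}.
\]
\end{theorem}

Thus if $\max(q,X^2q^{-4})\leq M\leq X^2$, then \eqref{dream} with $m=1$ holds for almost all $n\leq M$, simultaneously for all $f$. For $q\geq X^{2/5}$ the lower bound on $M$ is just $q$. For comparison, \eqref{BM} with $\theta=0$ bounds the contribution of the primitive classes for a \emph{single} $n$ by $XQ$.

The proofs encode a character of the modulus by one operator on automorphic forms. It is a version of the intertwining operator between principal series of $\mathrm{SL}_2(\mathbb Z/N\mathbb Z)$, and it assembles the cusps used in \cite{Dr,KY,St}. A bound for its norm moves all estimates to the cusp $\infty$. The saving $g^{1/2}$ comes from a translation which normalizes the group (Lemma~\ref{projection}). The use of density theorems against exceptional eigenvalues is classical \cite[Chapter 11]{Iw} and is suggested in \cite{BM}. For $r=1$ and fixed $m,n$, Humphries' theorem for $\Gamma_1(q)$ \cite{Hu} would give \eqref{b3} with $X/q^3$ in place of $X/q^4$, which already suffices for the exponent $1/3$. We reach $q^4$ by twisting to level $q^2$, a device familiar from \cite{PY}.

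\section{Encoding the weights by an operator}\label{sec2}

We first reduce to $m=1$ by Selberg's identity (proved in \cite{Ku})
\[
S(m,n,c)=\sum_{d\mid(m,n,c)}d\,S(1,mn/d^2,c/d).
\]
For $d\mid(m,n)$ put $d_0=(d,r)$ and $d_1=d/d_0$, so that $d\mid rc$ if and only if $d_1\mid c$. Each $d$ with $(d_1,q)=1$ contributes to $\cS$ a sum of the same type, multiplied by $d^{1/2}$, in which $(m,n,r,X,f)$ is replaced by
\[
\big(1,\ mn/d^2,\ r/d_0,\ X/d,\ f(d_1\,\cdot)\big).
\]
The norms of $\widehat f$ and the condition $mn\leq X^2$ are unchanged. The quantity $g$ does not decrease. Neither does $V$, since $d_0(mn/d^2,r/d_0)$ divides $(mn,r)$. It therefore suffices to prove Theorem~\ref{main} for $m=1$.

For a positive integer $R$ and a primitive character $\chi$ modulo $s$ put
\[
Z_{R,\chi}(n)=\sum_c\chi(c)\frac{S(1,n,Rc)}{(Rc)^{1/2}}f_\infty\Big(\frac{Rc}X\Big).
\]
Expanding $f$ into characters and using M\"obius inversion, we get
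\begin{equation}\label{expand}
\cS=\frac1{\phi(q)^{1/2}}\sum_{s\mid q}\sum_{\substack{\delta\mid q\\(\delta,s)=1}}\mu(\delta)\sumstar_{\chi\,(s)}\chi(\delta)\widehat f(\chi)Z_{r\delta,\chi}(n),
\end{equation}
where the star restricts to primitive characters. From now on we write
\[
N=Rs,\qquad h=(R,s),\qquad U=\frac{s[R,s]}{(n,R)}\geq1.
\]
In Section~\ref{sec4} we show, for $n\leq X^2$ and any $B\geq\sqrt n$, that
\begin{align}
Z_{R,\chi}(n)&\lle(sX)^{1/2}\Big(\sqrt n+\frac Xs\Big)^{2\theta},\label{c1}\\
\sumstar_{\chi\,(s)}|Z_{R,\chi}(n)|^2&\lle\frac{s^2X}h\Big(1+\frac BU\Big)\Big(1+\frac XB\Big)^{4\theta},\label{c2}\\
\sumstar_{\chi\,(s)}|Z_{R,\chi}(n)|&\lle s^{3/2}X^{1/2}\Big(1+\frac BU\Big)^{1/2}\Big(1+\frac X{BU}\Big)^{2\theta}.\label{c3}
\end{align}

These estimates imply Theorem~\ref{main}. The right side of \eqref{c1} increases with $s$, which gives \eqref{b1}. For $R=r\delta$ as in \eqref{expand} we have $h=(r,s)$ and $U\geq V/b$, where
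\[
b=\frac{q[q,r]}{s[s,r]}=\frac{q^2(r,s)}{s^2(q,r)},\qquad1\leq b\leq\frac{q^2}{s^2}.
\]
Take $B=\sqrt n+V$, so that $1+B/U\ll bL^2$. Since $s^2b/h=q^2/(q,r)$, the bound \eqref{b2} follows from \eqref{c2} by Cauchy--Schwarz. Since $\theta\leq1/8$, we have $s^{3/2}b^{1/2+2\theta}\leq q^{3/2}$, and \eqref{b3} follows from \eqref{c3}.

We now define the operator. Let $\Gamma=\mathrm{SL}_2(\mathbb Z)$, and let $\Gamma_\infty$ be the stabilizer of $\infty$. The entries of a matrix $\gamma$ are called $a,b,c,d$. In weight $k\geq0$ put
\[
(u|\gamma)(z)=\Big(\frac{|cz+d|}{cz+d}\Big)^ku(\gamma z).
\]
Let $\cL_k(N,\chi)$ be the space of functions on $\mathbb H$ with $u|\gamma=\chi(d)u$ for $\gamma\in\Gamma_0(N)$ and
\[
\|u\|^2=\int_{\Gamma_0(N)\backslash\mathbb H}|u|^2\,\frac{dx\,dy}{y^2}<\infty.
\]
For primitive $\chi$ modulo $s$ let $F_\chi(c)=\chi(c/R)$ if $R\mid c$, and $F_\chi(c)=0$ otherwise. This function has period $N$. We view it as a function on $\Gamma$ through the lower left entry. If $\beta\in\Gamma_0(N)$ has lower right entry $d_\beta$, then
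\begin{equation}\label{equiv}
F_\chi(\beta\gamma)=F_\chi(\gamma\beta^{-1})=\chi(d_\beta)F_\chi(\gamma).
\end{equation}
Hence the formula
\[
I_\chi u=\sum_{\gamma\in\Gamma_0(N)\backslash\Gamma}F_\chi(\gamma)\,u|\gamma
\]
defines an operator $I_\chi:\cL_k(N,\bar\chi)\to\cL_k(N,\chi)$.

\begin{lemma}\label{norm}
The norm of $I_\chi$ is at most $s^{1/2}$.
\end{lemma}

\begin{proof}
We have $(I_\chi u)|\gamma'=\sum_\gamma F_\chi(\gamma\gamma'^{-1})u|\gamma$. Moreover, $\|u\|^2$ is the integral over $\Gamma\backslash\mathbb H$ of the squared length of the vector $(u|\gamma)_\gamma$. So it suffices to bound the norm of the matrix $\mathcal F=(F_\chi(cd'-dc'))$, indexed by representatives of $\mathbb P^1(\mathbb Z/N\mathbb Z)$. The choice of representatives does not affect this norm. By the Chinese remainder theorem $\mathcal F$ is a tensor product, and its factor at a prime not dividing $s$ is the identity. We may thus assume $N\mid s^\infty$. Then
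\[
F_\chi(t)=\frac{G(\chi)}N\sumstar_{\lambda\,(N)}\bar\chi(-\lambda)e\Big(\frac{\lambda t}N\Big),
\]
where $G(\chi)$ is the Gauss sum, of absolute value $s^{1/2}$. Given a vector $x$, define $\tilde x$ on $(\mathbb Z/N\mathbb Z)^2$ by $\tilde x(\lambda c,\lambda d)=\bar\chi(-\lambda)x(c,d)$ for units $\lambda$, and by zero at imprimitive pairs. Then $\|\tilde x\|^2=\phi(N)\|x\|^2$ and
\[
(\mathcal Fx)(c',d')=\frac{G(\chi)}N\sum_{c,d\,(N)}\tilde x(c,d)e\Big(\frac{cd'-dc'}N\Big).
\]
The absolute value of the right side is unchanged when $(c',d')$ is multiplied by a unit. Plancherel's formula therefore gives $\phi(N)\|\mathcal Fx\|^2\leq s\|\tilde x\|^2$.
\end{proof}

When $h>1$ there is a further symmetry. The orthogonal sum $\cL_k=\bigoplus_{\chi\,(s)}\cL_k(N,\chi)$ is the $L^2$-space of weight $k$ for
\[
\Gamma_\ast=\{\gamma\in\Gamma_0(N):d\equiv1\ (s)\}.
\]
For $u\in\cL_k$, the number $\|u\|^2$ is $\mathrm{vol}(\Gamma_0(N)\backslash\mathbb H)$ times the mean of $|u|^2$ on $\Gamma_\ast\backslash\mathbb H$. We have
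\[
\begin{pmatrix}1&1/h\\0&1\end{pmatrix}\gamma\begin{pmatrix}1&-1/h\\0&1\end{pmatrix}
=\begin{pmatrix}a+c/h&b+(d-a)/h-c/h^2\\c&d-c/h\end{pmatrix}.
\]
As $h^2\mid N$ and $s\mid N/h$, this conjugation preserves the group $\{\gamma\in\Gamma_0(N):d\equiv1\ (h)\}$ and the class of $d$ modulo $s$. Translation by $1/h$ is therefore unitary on $\cL_k$, and the projection
\[
(\Pi_nu)(z)=\frac1h\sum_{j\,(h)}e\Big(-\frac{nj}h\Big)u\Big(z+\frac jh\Big)
\]
maps $\cL_k(N,\chi)$ into $\bigoplus_{\xi\,(h)}\cL_k(N,\chi\xi)$. It does not change the $n$-th Fourier coefficient.

\section{Mean values of Fourier coefficients}\label{sec3}

Let $\chi$ be any character modulo $N$, with $\chi(-1)=(-1)^\kappa$ and $\kappa\in\{0,1\}$. We use one symbol $\varpi$ for three kinds of spectral parameter. Each comes with a finite-dimensional Hilbert space $\cA_\chi(\varpi)$.
\begin{itemize}
\item[(i)] Maass cusp forms of weight $\kappa$ and eigenvalue $1/4+t^2$. Here $t\geq0$, or else $\kappa=0$ and $t=i\sigma$ with $0<\sigma\leq\theta$.
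\item[(ii)] Eisenstein series of weight $\kappa$ at $1/2+it$, where $t>0$. The series attached to the singular cusps are declared orthonormal.
\item[(iii)] Holomorphic cusp forms of weight $k\geq2$, $k\equiv\kappa\ (2)$, multiplied by $y^{k/2}$.
\end{itemize}
The measure $d\varpi$ is $dt/2\pi$ in case (ii) and counting measure otherwise. We put $\sigma=0$ unless $t$ is imaginary. In cases (i) and (ii) let
\[
|\varpi|=1+|t|,\qquad W_\varpi=W_{\kappa/2,it},\qquad\omega(\varpi)=\frac{(1+|t|)^\kappa}{\cosh\pi t}.
\]
In case (iii) let $|\varpi|=2^k$, $W_\varpi(y)=y^{k/2}e^{-y/2}$ and $\omega(\varpi)=\Gamma(k)$.

For $n\geq1$ we write the $n$-th term in the Fourier expansion of $u\in\cA_\chi(\varpi)$ as
\[
\frac{\nu_u(n)}{(n\,\omega(\varpi))^{1/2}}W_\varpi(4\pi ny)e(nx).
\]
Let $p_{n,\chi}=p_{n,\chi}(\varpi)\in\cA_\chi(\varpi)$ be the vector with $\nu_u(n)=\langle u,p_{n,\chi}\rangle$. Thus $\|p_{n,\chi}\|^2$ is the sum of $|\nu_u(n)|^2$ over an orthonormal basis.

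The operators $I_\chi$ and $\Pi_n$ are finite combinations of slash operators. They therefore respect the spectral decomposition, and they act on the spaces $\cA(\varpi)$ by the same formulas. For almost all $\varpi$, their norms there are at most their $L^2$-norms. For a family of vectors $\bp=\bp(\varpi)$ and $Y,T\geq1$ put
\[
\cN(\bp;Y,T)=\int_{|\varpi|\leq T}\|\bp(\varpi)\|^2Y^{4\sigma}\,d\varpi.
\]

We bound these quantities by means of Poincar\'e series. Let $\psi_0(y)=y^2e^{-2\pi y}$. For continuous $\psi$ dominated by a dilate of $\psi_0$, and in any weight $k\equiv\kappa\ (2)$, put
\[
P_{n,\chi}[\psi]=n^{-1/2}\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(N)}\bar\chi(d)\,\big(\psi(ny)e(nx)\big)\big|\gamma.
\]
By unfolding, its component at a parameter $\varpi$ of that weight is $\check\psi(\varpi)p_{n,\chi}$, where
\[
\check\psi(\varpi)=\omega(\varpi)^{-1/2}\int_0^\infty\psi(y)W_\varpi(4\pi y)\frac{dy}{y^2}.
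\]

\begin{lemma}\label{bessel}
Let $\bp$ be formed from finitely many $p_{n,\chi}$ of the same parity by linear combinations and the operators $I_\chi$, $\Pi_n$. Let $\bP[\psi]$ be formed in the same way from the $P_{n,\chi}[\psi]$. Suppose that, in every weight, $\|\bP[\psi]\|^2\leq KA^2$ whenever $A\in\{1,Y\}$ and $|\psi(y)|\leq\psi_0(A^2y)$. Then $\cN(\bp;Y,T)\ll T^2K$.
\end{lemma}

\begin{proof}
In each weight, Bessel's inequality gives $\int|\check\psi|^2\|\bp\|^2\,d\varpi\leq\|\bP[\psi]\|^2$. For $\psi(y)=y^{ij}\psi_0(y)$ with an integer $j\geq0$, \cite[7.621.11]{GR} gives
\[
|\check\psi(\varpi)|=\frac{|\Gamma(\frac32+ij+it)\Gamma(\frac32+ij-it)|}{4\pi\,\omega(\varpi)^{1/2}|\Gamma(2-\frac\kappa2+ij)|}\asymp(1+j)^{-1/2}\qquad(j\leq t\leq j+1).
\]
Summing over $j\leq T$ accounts for all real $t$. In case (iii) we have $\check\psi_0=\Gamma(k/2+1)/(4\pi\Gamma(k)^{1/2})\gg2^{-k/2}$, so these parameters contribute $O(TK)$. Finally, if $t=i\sigma$, then $W_\varpi(4\pi y)=2y^{1/2}K_\sigma(2\pi y)$ is positive, and it is $\gg y^{1/2-\sigma}$ for $y\leq2$. The choice $\psi(y)=\psi_0(Y^2y)$ then gives $\check\psi\gg Y^{1+2\sigma}$, so these parameters contribute $O(K)$.
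\end{proof}

The first application is a large sieve inequality with no loss in the conductor of $\chi$. The covering argument behind it is well known; compare \cite{DFI}.

\begin{lemma}\label{sieve}
For any $\chi$ modulo $N$, any $M\geq1/2$ and any complex numbers $a_n$,
\[
\cN\Big(\sum_{M<n\leq2M}a_np_{n,\chi};Y,T\Big)\ll T^2\Big(1+\frac{MY^2}N\Big)\sum_n|a_n|^2.
\]
\end{lemma}

\begin{proof}
For any $z$ and $\eta>0$, the number of $\gamma\in\Gamma_\infty\backslash\Gamma_0(N)$ with $\Im\gamma z>\eta$ is $O(1+1/(N\eta))$ by \cite[Lemma 2.10]{Iw}. Hence
\begin{equation}\label{cover}
\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(N)}\min\Big(1,\frac{\Im\gamma z}\eta\Big)^2\ll1+\frac1{N\eta}.
\end{equation}
Take $\eta=1/(MA^2)$ and apply Cauchy--Schwarz with these weights to the sum over $\gamma$ in $\bP[\psi]$. Unfolding and Parseval's identity give
\begin{align*}
\|\bP[\psi]\|^2&\ll\Big(1+\frac{MA^2}N\Big)\sum_n\frac{|a_n|^2}n\int_0^\infty\psi_0(nA^2y)^2\Big(1+\frac{\eta^2}{y^2}\Big)\frac{dy}{y^2}\\
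&\ll A^2\Big(1+\frac{MA^2}N\Big)\sum_n|a_n|^2.
\end{align*}
Now apply Lemma~\ref{bessel}.
\end{proof}

We need two more estimates at level $N=Rs$. They are proved in Sections~\ref{sec5} and \ref{sec6}.

\begin{lemma}\label{single}
Let $n\geq1$. If $\chi$ has conductor $s$, then
\begin{equation}\label{s1}
\cN(p_{n,\chi};s^{1/2},T)\lle T^2n^{2\theta}.
\end{equation}
For every $Y\geq1$,
\begin{equation}\label{s2}
\sumstar_{\chi\,(s)}\cN(p_{n,\chi};Y,T)\lle T^2\Big(s+\frac{(R,s)(n,R)^{1/2}}N\,n^{1/2}Y\Big).
\end{equation}
\end{lemma}

\begin{lemma}\label{projection}
For any $n$ and any complex numbers $x_\chi$, indexed by the primitive characters modulo $s$ of one parity,
\[
\cN\Big(\Pi_n\sum_\chi x_\chi I_\chi p_{1,\bar\chi};1,T\Big)\ll T^2N^\varepsilon\,\frac sh\sum_\chi|x_\chi|^2.
\]
\end{lemma}

Lemmas~\ref{norm} and \ref{sieve} alone would give Lemma~\ref{projection} without the factor $1/h$.

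\section{The spectral expansion}\label{sec4}

For $\Phi\in C_c^\infty(0,\infty)$ put
\[
\widetilde\Phi(\varpi)=\frac{2\pi i\,t^\kappa}{(1+|t|)^\kappa\sinh\pi t}\int_0^\infty\big(J_{2it}(x)-(-1)^\kappa J_{-2it}(x)\big)\Phi(x)\frac{dx}x
\]
in cases (i) and (ii), and $\widetilde\Phi(\varpi)=4i^k\int_0^\infty J_{k-1}(x)\Phi(x)\,dx/x$ in case (iii). We claim that for primitive $\chi$ modulo $s$,
\begin{equation}\label{kuz}
\sum_{c\geq1}F_\chi(c)\frac{S(m,n,c)}c\,\Phi\Big(\frac{4\pi\sqrt{mn}}c\Big)=\int\widetilde\Phi(\varpi)\langle I_\chi p_{m,\bar\chi},p_{n,\chi}\rangle\,d\varpi.
\end{equation}

Let $E=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. For each cusp $\mathfrak a=\gamma_{\mathfrak a}\infty$ of $\Gamma_0(N)$, with $\gamma_{\mathfrak a}\in\Gamma$ and width $w=w_{\mathfrak a}$, take the scaling matrix $\sigma_{\mathfrak a}=\gamma_{\mathfrak a}\operatorname{diag}(w^{1/2},w^{-1/2})$. The matrices $\gamma_{\mathfrak a}E^j$ with $0\leq j<w_{\mathfrak a}$ represent $\Gamma_0(N)\backslash\Gamma$. Therefore
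\begin{equation}\label{cusps}
\nu_{I_\chi u}(n)=\sum_{\mathfrak a}F_\chi(\gamma_{\mathfrak a})w_{\mathfrak a}^{1/2}\nu_{u|\sigma_{\mathfrak a}}(nw_{\mathfrak a}).
\end{equation}
If $F_\chi(\gamma_{\mathfrak a})\neq0$, then \eqref{equiv} with $\beta=\gamma_{\mathfrak a}E^w\gamma_{\mathfrak a}^{-1}$ shows that $\mathfrak a$ is singular. The Kuznetsov formula with character $\bar\chi$, cusps $\infty,\mathfrak a$ and frequencies $m,nw$ (see \cite[Section 4.1]{Dr}) states that
\begin{multline*}
\int\widetilde\Phi(\varpi)\sum_u\overline{\nu_u(m)}\,\nu_{u|\sigma_{\mathfrak a}}(nw)\,d\varpi\\
=\sum_{\substack{\gamma=\beta\gamma_{\mathfrak a}\in\langle E\rangle\backslash\Gamma_0(N)\gamma_{\mathfrak a}/\langle E^w\rangle\\c>0}}\frac{\chi(d_\beta)}{c\,w^{1/2}}\,e\Big(\frac{ma+nd}c\Big)\Phi\Big(\frac{4\pi\sqrt{mn}}c\Big),
\end{multline*}
where $u$ runs over an orthonormal basis of $\cA_{\bar\chi}(\varpi)$. Multiply by $F_\chi(\gamma_{\mathfrak a})w^{1/2}$ and sum over $\mathfrak a$. The double cosets for all the cusps together are in bijection with $\langle E\rangle\backslash\Gamma/\langle E\rangle$. So \eqref{equiv} and \eqref{cusps} give \eqref{kuz}.

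Now let $\Phi(x)=\Omega(xY)$ with $Y\geq1$. We assume that $\Omega$ is supported in a fixed compact subset of $(0,\infty)$, and that $\|\Omega'\|_1\ll1$ and $\|\Omega''\|_1\ll\Delta$ for some $\Delta\geq1$. Then
\begin{equation}\label{transform}
\widetilde\Phi(\varpi)\ll Y^{2\sigma+\varepsilon}|\varpi|^{-3/2}\min(1,\Delta/|\varpi|).
\end{equation}
To see this, let $\widehat\Omega$ be the Mellin transform. The power series of $J_\nu$ gives
\[
\int_0^\infty J_\nu(x)\Phi(x)\frac{dx}x=\sum_{j\geq0}\frac{(-1)^j(2Y)^{-2j-\nu}\,\widehat\Omega(2j+\nu)}{j!\,\Gamma(j+1+\nu)}.
\]
For real $t\geq1$, partial integration gives $\widehat\Omega(2j\pm2it)\ll C^jt^{-1}\min(1,\Delta/t)$ with a constant $C$, while $|\Gamma(j+1\pm2it)|\gg t^{1/2}e^{-\pi t}$. For $|t|\leq1$ and $|\Im t|\leq1/4$ the series gives $\widetilde\Phi\ll Y^{2|\Im t|}/|t|$, and for $|t|\leq\varepsilon$ we use the maximum principle, omitting the harmless factor $(1+|t|)^{-\kappa}$. In case (iii) it gives $\widetilde\Phi\ll C^k/\Gamma(k)$. This proves \eqref{transform}.

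Suppose that two finite collections $\bp_i,\bp_i'$ satisfy
\[
\sum_i\cN(\bp_i;Y_1,T)\lle T^2K_1,\qquad\sum_i\cN(\bp'_i;Y_2,T)\lle T^2K_2
\]
for all $T\geq1$. Splitting $|\varpi|$ dyadically and applying Cauchy--Schwarz, we deduce from \eqref{transform} that
\begin{equation}\label{CS}
\sum_i\int|\widetilde\Phi(\varpi)\langle\bp_i,\bp_i'\rangle|\,d\varpi\lle(K_1K_2)^{1/2}\bigg(\Delta^{1/2}+\Big(1+\frac Y{Y_1Y_2}\Big)^{2\theta}\bigg).
\end{equation}
The first term bounds the part $\sigma=0$, and the second the part $\sigma>0$.

We now prove \eqref{c1}--\eqref{c3}. Take $m=1$, $Y=X/\sqrt n$ and $\Omega(y)=(4\pi/y)^{1/2}f_\infty(4\pi/y)$. Then the left side of \eqref{kuz} is $X^{-1/2}Z_{R,\chi}(n)$, and we may take $\Delta=1$. Even and odd characters are treated separately.

For \eqref{c1} take $Y_1=Y_2=s^{1/2}$. By Lemma~\ref{norm} and \eqref{s1}, we may apply \eqref{CS} with $K_1=s$ and $K_2=n^{2\theta}$, and this gives the claim.

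Next, let $\mathcal X$ be the set of products $\chi\xi$, with $\chi$ primitive modulo $s$ and $\xi$ modulo $h$. Suppose that a character in $\mathcal X$ has conductor $s'$, and put $R'=N/s'$. Then $v_p(s')=v_p(s)$ whenever $v_p(s)>v_p(R)$. It follows that $(R',s')\mid h$ and $R'\mid R^2$. Summing \eqref{s2} over these conductors gives
\begin{equation}\label{Xsum}
\sum_{\chi\in\mathcal X}\cN(p_{n,\chi};B/\sqrt n,T)\lle T^2\Big(s+\frac{h(n,R)B}N\Big)=T^2s\Big(1+\frac BU\Big).
\end{equation}

For \eqref{c3} take $Y_1=U$ and $Y_2=B/\sqrt n$. As $U\leq s[R,s]$, Lemma~\ref{norm} and \eqref{s2} allow $K_1=s^2$. By \eqref{Xsum} we may take $K_2=s(1+B/U)$, and \eqref{CS} gives \eqref{c3}.

For \eqref{c2}, recall that $\Pi_n$ preserves the $n$-th Fourier coefficient. Hence, for any $x_\chi$,
\[
\sumstar_{\chi\,(s)}x_\chi\langle I_\chi p_{1,\bar\chi},p_{n,\chi}\rangle
=\Big\langle\Pi_n\sumstar_{\chi\,(s)}x_\chi I_\chi p_{1,\bar\chi},\ \sum_{\chi\in\mathcal X}p_{n,\chi}\Big\rangle.
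\]
Apply \eqref{CS} with $Y_1=1$ and $Y_2=B/\sqrt n$. Lemma~\ref{projection} gives $K_1=(s/h)\sum|x_\chi|^2$, and \eqref{Xsum} gives $K_2=s(1+B/U)$. The choice $x_\chi=\overline{Z_{R,\chi}(n)}$ yields \eqref{c2}. Subject to Lemmas~\ref{single} and \ref{projection}, Theorem~\ref{main} is proved.

\begin{proof}[Proof of Corollary~\ref{sharp}]
It suffices to treat a block $C<c\leq2C$ with $\sqrt{mn}\leq C\leq X$. Since $m,n$ are fixed, $g\asymp(q,r)$, $V\asymp q[q,r]$ and $L\asymp1$. For $\Delta\geq2$, let $y^{1/2}f_\infty(y)$ be a smoothing of the characteristic function of $(1,2]$ at scale $1/\Delta$. By Weil's bound, the block equals $C^{-1/2}\cS$, with $C$ in place of $X$, up to an error $\lle1+C^{1/2}/(Q\Delta)$.

The reductions in Section~\ref{sec2} are linear, so we may estimate the parts $\sigma=0$ and $\sigma>0$ separately. By \eqref{CS}, the first part satisfies \eqref{b2} with $\Delta^{1/2}$ in place of the last factor. The second satisfies \eqref{b3} uniformly in $\Delta$. So the block is
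\[
\lle\frac{C^{1/2}}{Q\Delta}+\Big(\frac{q\Delta}g\Big)^{1/2}+q^{1/2}\Big(1+\frac C{V^2}\Big)^{2\theta}.
\]
The choice $\Delta=2+(Cg/(qQ^2))^{1/3}$ proves the first assertion. For $r=1$ and $Q\leq X^{1/3}$ it gives $X^{1/6}+X^{7/32}Q^{-3/8}$, which is $O(X^{1/6})$ when $Q\geq X^{5/36}$. For $Q>X^{1/3}$, Weil's bound suffices.
\end{proof}

\section{Proof of Lemma~\ref{single}}\label{sec5}

In case (ii), \cite[Lemma 1]{BM} gives $\|p_{n,\chi}\|^2\ll(nN|\varpi|)^\varepsilon$ for every level and character. This is enough for both assertions, so we consider only cusp forms.

Let $v$ be a newform of level $N'\mid N$ with Hecke eigenvalues $\lambda_v$, normalized to have norm one at level $N$. We use the following standard facts (see \cite{HL} and \cite[Section 3]{BM}):
\begin{equation}\label{new}
\nu_v(n)=\nu_v(1)\lambda_v(n),\qquad|\nu_v(1)|^2=\frac{(N|\varpi|)^{o(1)}}N,\qquad|\lambda_v(n)|\leq\tau(n)n^\theta.
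\end{equation}
Moreover, $|\lambda_v(n)|\leq1$ if $n\mid N'^\infty$.

\emph{Step 1: oldforms.} Put $D=N/N'$ and $b(n)=\lambda_v(n)n^{-1/2}$ for $n\mid D^\infty$. The Rankin--Selberg method, used as in \cite[Section 2]{ILS}, gives
\[
\Big\|\sum_{d\mid D}x_d\,v(dz)\Big\|^2=\frac{\|x*b\|_2^2}{\|b\|_2^2},
\]
where $*$ is Dirichlet convolution. Indeed, the two Rankin--Selberg series whose residues are compared differ only at the primes dividing $D$. By their Euler products, $b$ and its Dirichlet inverse both have $\ell^1$-norm $O(D^\varepsilon)$. Hence the right side is $\gg D^{-\varepsilon}\|x\|_2^2$. The $n$-th normalized coefficient of $v(dz)$ is $d^{1/2}\nu_v(n/d)$ if $d\mid n$, and zero otherwise. The spaces of shifts of different newforms are orthogonal, and together they span the cusp forms. So for $\chi$ of conductor $s$,
\begin{equation}\label{old}
\|p_{n,\chi}\|^2\lle\sum_{r'\mid R}\ \sum_{d\mid(n,R/r')}\frac dN\sum_v|\lambda_v(n/d)|^2,
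\end{equation}
where $v$ runs over the newforms of level $r's$, character $\chi$ and parameter $\varpi$.

Let $\mathcal B(\chi)$ be the set of newforms of level $r's$ and character $\chi$ with $|\varpi|\leq T$. By Lemma~\ref{sieve} at level $r's$ with $M=1/2$, and by \eqref{new},
\[
\sum_{v\in\mathcal B(\chi)}s^{2\sigma}\lle r'sT^2.
\]
Since $dr's\leq N$ in \eqref{old}, this proves \eqref{s1}. In the same way, \eqref{s2} follows from \eqref{old} and the estimate
\begin{equation}\label{density}
\sumstar_{\chi\,(s)}\sum_{v\in\mathcal B(\chi)}|\lambda_v(n)|^2Y^{4\sigma}\lle T^2\big(r's^2+(r',s)n^{1/2}Y\big),
\end{equation}
applied with $n/d$ in place of $n$. In proving \eqref{density} we may assume $(n,r's)=1$, since the ramified eigenvalues are at most one in absolute value.

\emph{Step 2: characters of almost squarefree conductor.} Let $\chi_0$ be a character modulo $N_0$ whose conductor divides four times an odd squarefree number, and let $(n,N_0)=1$. For $N_0\mid c$, the twisted Kloosterman sum satisfies
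\[
S_{\chi_0}(n,n,c)=\sumstar_{d\,(c)}\bar\chi_0(d)e\Big(\frac{n(d+\bar d)}c\Big)\ll(n,c)^{1/2}c^{1/2+\varepsilon}.
\]
Indeed, the sum factors over prime powers $p^j$. If $j=1$ or $p\nmid N_0$, this is Weil's bound. Otherwise $p\nmid n$, and the local character depends only on $d$ modulo $p$ (modulo $4$ if $p=2$). The stationary phase evaluation \cite[Lemmas 12.2, 12.3]{IK} then applies as in the untwisted case.

Let $|\psi(y)|\leq\psi_0(A^2y)$ and $H=nA^2$. Unfolding gives
\[
n\|P_{n,\chi_0}[\psi]\|^2\ll H+\sum_{N_0\mid c}|S_{\chi_0}(n,n,c)|\int_{\mathbb H}\psi_0(Hy)\psi_0\Big(\frac{Hy}{c^2|z|^2}\Big)\frac{dx\,dy}{y^2}.
\]
Using $\psi_0(y)\ll y^{3/4+\varepsilon}$ in the last factor, we see that the integral is $O((H/c)^{3/2+2\varepsilon})$. Thus $\|P_{n,\chi_0}[\psi]\|^2\lle A^2(1+n^{1/2}A/N_0)$. By Lemma~\ref{bessel} and \eqref{new},
\begin{equation}\label{weil}
\sum_{v_0}|\lambda_{v_0}(n)|^2Y^{4\sigma}\lle T^2(N_0+n^{1/2}Y),
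\end{equation}
where $v_0$ runs over the newforms of level dividing $N_0$ and character $\chi_0$ with $|\varpi|\leq T$.

\emph{Step 3: twisting.} Put $s_1=(2,s)s$. For each primitive $\chi$ modulo $s$ we can choose $\xi$ modulo $s_1$ such that $\chi_0=\chi\xi^2$ lies in a fixed set of at most $\tau(s)$ characters of the kind considered in Step~2. For odd $p$, this is because the characters modulo $p^k$ form a cyclic group which contains a non-square of conductor $p$. For $p=2$, every even character modulo $2^k$ is the square of a character modulo $2^{k+1}$.

For $v\in\mathcal B(\chi)$ let $v_0$ be the newform attached to $v\otimes\xi$. It has character $\chi_0$, and its level divides
\[
N_0=[r's,s_1^2]\leq4r's^2/(r',s).
\]
It has the same parameter $\varpi$ as $v$, and $|\lambda_{v_0}(n)|=|\lambda_v(n)|$. So \eqref{density} follows from \eqref{weil}, provided that each $v_0$ arises at most $\tau(s)(r',s)$ times.

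Since $v_0$ and $\xi$ determine $v$, it is enough to count the possible $\xi$, one prime at a time. Let $p^k\,\|\,s$ with $k\geq1$, and let $p^j\,\|\,r'$. If $j\geq k$, there are at most $p^k$ choices for the $p$-part of $\xi$.

If $j<k$, the local representation of $v$ at $p$ has conductor exponent $k+j<2k$, while its central character has conductor exponent $k$. For a special or supercuspidal representation the former exponent is at least twice the latter; see \cite[Proposition 3.4]{Tu} for the supercuspidal case. So the representation is a principal series. The conductor exponents of its two inducing characters add up to $k+j$, and one of them is at least $k$. The other is therefore at most $j$. Hence, on $\mathbb Z_p^\ast$, the local component of $\xi$ agrees with one of the two inducing characters of $v_0$ up to a character of conductor dividing $p^j$. This leaves at most $2p^j$ choices. The product of these bounds over $p\mid s$ is at most $\tau(s)(r',s)$, as required. \qed

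\section{Proof of Lemma~\ref{projection}}\label{sec6}

By Lemmas~\ref{norm} and \ref{sieve} we may assume $h>1$. Put $F=\sum_\chi x_\chi F_\chi$. Then $F(0)=0$, $F$ is supported on multiples of $R$, and
\begin{equation}\label{meanF}
\frac1N\sum_{c\,(N)}|F(c)|^2\leq\frac1R\sum_\chi|x_\chi|^2.
\end{equation}
Let $|\psi|\leq\psi_0$. By \eqref{equiv} and the identity $\gamma z=a/c-1/(c(cz+d))$,
\begin{align*}
\sum_\chi x_\chi I_\chi P_{1,\bar\chi}[\psi]&=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}F(\gamma)\,\big(\psi(y)e(x)\big)\big|\gamma\\
&=\sum_{c\geq1}F(c)\sum_{d\in\mathbb Z}\alpha_c(d)\Psi_c\Big(z+\frac dc\Big).
\end{align*}
Here $\alpha_c(d)=e(\bar d/c)$ if $(c,d)=1$, and $\alpha_c(d)=0$ otherwise. The function $\Psi_c$ does not depend on $d$, and $|\Psi_c(z)|\leq\psi_0(y/|cz|^2)$.

The series $\bP[\psi]$ of Lemma~\ref{bessel} is obtained by applying $\Pi_n$. Since $h\mid c$, this just replaces $\alpha_c$ by
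\[
\beta_c(d)=\frac1h\sum_{j\,(h)}e\Big(-\frac{nj}h\Big)\alpha_c\Big(d-\frac{jc}h\Big).
\]
The finite Fourier transform of $\beta_c$ at $\ell$ is $S(1,\ell,c)$ if $\ell\equiv n\ (h)$, and zero otherwise. Therefore
\begin{equation}\label{beta}
\sum_{d\,(c)}|\beta_c(d)|^2=\frac1c\sum_{\substack{\ell\,(c)\\\ell\equiv n\,(h)}}|S(1,\ell,c)|^2\ll\frac{\tau(h)^2c}h.
\end{equation}
For the last step write $c=c_1c_2$ with $c_1\mid h^\infty$ and $(c_2,h)=1$. A Kloosterman sum modulo $p^j$ with an argument prime to $p$ is at most $2p^{j/2}$ in absolute value for odd $p$, and is $O(2^{j/2})$ for $p=2$. So the factor modulo $c_1$ is $O(\tau(h)c_1^{1/2})$. The factor modulo $c_2$ has mean square $\phi(c_2)$ over $\ell$.

If $\beta_c(d)\neq0$, then $(d,c/h)=1$, and hence $(c,d)\mid h$. By \eqref{cover} with $N=\eta=1$, the sum of $\psi_0(y/|cz+d|^2)$ over all such pairs $c,d$ is $O(\tau(h))$. Cauchy--Schwarz now gives
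\[
|\bP[\psi](z)|^2\ll\tau(h)\sum_{c\geq1}|F(c)|^2\sum_{d\in\mathbb Z}|\beta_c(d)|^2\psi_0\Big(\frac y{|cz+d|^2}\Big).
\]
We have
\[
\int_{\mathbb R}\psi_0\Big(\frac y{c^2(x^2+y^2)}\Big)dx\ll\frac{y^{1/2}}c(1+cy^{1/2})^{-3}.
\]
Together with \eqref{beta}, this yields
\[
\int_0^1|\bP[\psi](x+iy)|^2\,dx\ll\frac{\tau(h)^3}h\,y^{1/2}\sum_{c\geq1}\frac{|F(c)|^2}{(1+cy^{1/2})^3}.
\]

The function $|\bP[\psi]|^2$ is bounded, continuous and invariant under $\Gamma_\ast$. Let $y\to0$ with all other parameters fixed. By the equidistribution of closed horocycles \cite{Sa}, the left side tends to the mean of this function on $\Gamma_\ast\backslash\mathbb H$. On the right we use \eqref{meanF}. As $\Gamma_0(N)$ has covolume $O(N^{1+\varepsilon})$, we obtain
\[
\|\bP[\psi]\|^2\ll\frac{N^{1+\varepsilon}}{hR}\sum_\chi|x_\chi|^2=N^\varepsilon\frac sh\sum_\chi|x_\chi|^2,
\]
uniformly in the weight. Lemma~\ref{bessel} with $Y=1$ finishes the proof. \qed

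\section{Averaging over one argument}\label{sec7}

It remains to prove Theorem~\ref{mean}. Group the classes $a$ according to $r=(a,Q)$, and put $q=Q/r$. By Parseval's identity and M\"obius inversion as in \eqref{expand}, it suffices to bound
\begin{equation}\label{piece}
\frac1q\sumstar_{\chi\,(s)}\ \sum_{\substack{M'<n\leq2M'\\n\leq M}}|Z_{R,\chi}(n)|^2
\end{equation}
for $1/2\leq M'\leq M$, $s\mid q$ and $R=r\delta$. Note that $N=Rs$ divides $Q$.

Put $Y=X/\sqrt{M'}\geq1$. Choose a fixed $\Omega_0\in C_c^\infty(0,\infty)$ such that $\Omega_0(4\pi\sqrt n\,Y/c)=1$ whenever $M'<n\leq2M'$ and $f_\infty(c/X)\neq0$. By Mellin inversion, $y^{1/2}f_\infty(y)=\int_{\mathbb R}\rho(\lambda)y^{i\lambda}\,d\lambda$ with $\rho$ rapidly decreasing. Hence, with $\Omega_\lambda(y)=y^{-i\lambda}\Omega_0(y)$,
\[
c^{1/2}f_\infty\Big(\frac cX\Big)=X^{1/2}\int_{\mathbb R}\rho(\lambda)\Big(4\pi\sqrt{\frac n{M'}}\Big)^{i\lambda}\Omega_\lambda\Big(\frac{4\pi\sqrt n}c\,Y\Big)d\lambda.
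\]
The test functions $\Omega_\lambda(xY)$ do not depend on $n$, and the derivatives of $\Omega_\lambda$ grow polynomially in $\lambda$.

For arbitrary coefficients $a_{n,\chi}$ we apply \eqref{kuz} and \eqref{CS} to $\sum_\chi\sum_na_{n,\chi}Z_{R,\chi}(n)$, with
\[
Y_1=s^2\leq s[R,s],\qquad Y_2=\Big(\frac{M+Q}{M'}\Big)^{1/2}.
\]
Lemma~\ref{norm} and \eqref{s2} allow $K_1=s^2$. Lemma~\ref{sieve} allows $K_2=N^{-1}(M+Q)\sum|a_{n,\chi}|^2$. By duality, \eqref{piece} is
\[
\lle\frac{s^2}{qN}\,X(M+Q)\Big(1+\frac{X^2}{(M+Q)s^4}\Big)^{2\theta}.
\]
Finally, $s^2/(qN)\leq s/Q$, and $(s/Q)(Q/s)^{8\theta}\leq1$ because $\theta\leq1/8$. This proves Theorem~\ref{mean}. \qed

\end{document}
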